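\documentclass[10pt, oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{amscd}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{ques}[theo]{Question}
\newtheorem{rem}[theo]{Remark}
\renewcommand*\proofname{\upshape{\bfseries{Proof}}}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\bP}{{\mathbb P}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}

\title{On the failure of the non-nilpotent Cartier transform in rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
On a smooth variety in characteristic $p$ which lifts modulo $p^{2}$, the Cartier transform of Ogus-Vologodsky and its logarithmic and higher level versions relate nilpotent Higgs modules to $\cD$-modules.
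On curves the nilpotence hypothesis can be removed.
We prove that it cannot be removed in any dimension at least two, even in rank two and however large $p$ is.
For every odd $p$, we construct a smooth projective surface which lifts modulo $p^{2}$ and a stable Higgs bundle of rank two whose spectral cover is not Lagrangian.
The Azumaya algebra of differential operators of any level does not split at the generic point of this cover.
Hence no $\cD$-module, even with arbitrary poles, has the same characteristic polynomial as the Higgs bundle.
In particular, the theorem of Deligne-Illusie on the closedness of global one-forms is false for two-valued forms.
\end{abstract}

\section{Introduction}
Let $X$ be a smooth variety over an algebraically closed field $k$ of characteristic $p>0$, and let $X'$ be its $(m+1)$-st Frobenius twist.
Berthelot's sheaf $\cD^{(m)}_{X}$ of differential operators of level $m$ defines an Azumaya algebra on the cotangent bundle $T^{*}X'$ (see \cite{BMR}, \cite{GLQ}).
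Since a Higgs module on $X'$ is a sheaf on $T^{*}X'$, a splitting of this algebra over a part of $T^{*}X'$ turns the Higgs modules supported there into $\cD^{(m)}_{X}$-modules.
Ogus-Vologodsky \cite{OV} showed that a lifting of $X$ modulo $p^{2}$ gives a splitting over the completed PD neighborhood of the zero section, and that a lifting of Frobenius gives one over the formal neighborhood.
The resulting equivalences are the global and the local Cartier transform.
They were extended to log schemes by Schepler \cite{S}, to higher level by Gros-Le Stum-Quir\'os \cite{GLQ}, and in both directions by Ohkawa \cite{O1}, \cite{O2}.
For recent developments, see \cite{F} and \cite{T}.
These equivalences concern Higgs fields which are nilpotent in a suitable sense.

\subsection{Beyond nilpotent Higgs fields}
A Higgs bundle $(E,\varphi)$ on $X'$ has a characteristic polynomial $\det(T-\varphi)$, whose coefficients are symmetric differentials.
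Its support in $T^{*}X'$ is finite over $X'$ and is called the spectral cover.
Let $F:X\to X'$ be the $(m+1)$-st relative Frobenius.
Let $\cE$ be a $\cD^{(m)}_{X}$-module on a non-empty open subset of $X$, locally free of finite rank over $\cO_{X}$, and let $\psi:\cE\to\cE\otimes F^{*}\Omega^{1}_{X'}$ be its $p^{m+1}$-curvature.
We say that $\cE$ is \emph{isospectral} to $(E,\varphi)$ if
\begin{equation*}
\det(T-\psi)=F^{*}\det(T-\varphi).
\end{equation*}
A splitting over the spectral cover produces such a module.
So any extension of the theory to arbitrary Higgs bundles by splitting modules requires a positive answer to the following question.

\begin{ques}\label{q}
Let $X$ be a smooth projective variety of dimension $n$ which lifts modulo $p^{2}$.
Is every Higgs bundle of rank $r$ on $X'$ isospectral to a $\cD^{(m)}_{X}$-module, at least if $p$ is large compared with $n$ and $r$?
\end{ques}

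For $n=1$ the answer is positive by Tsen's theorem.
In fact the moduli stacks of Higgs bundles and of connections on a curve are isomorphic \'etale locally over the Hitchin base, by Groechenig \cite{G} and Chen-Zhu \cite{CZ}; see \cite{dCZ} and \cite{Ba} for the logarithmic theory.
Hao \cite{H} obtained a similar correspondence for abelian varieties.
For $r=1$ the answer is positive because all global one-forms on $X$ are closed, by Deligne-Illusie \cite{DI}.
In the other direction, Zhang \cite{Z} answered a question of Petrov by showing that, on a proper variety with a non-closed global one-form, the Azumaya algebra does not split on the graph of some one-form.
As he points out, these varieties never lift modulo $p^{2}$, so they lie outside the scope of the Cartier transform.

\subsection{Main results}
A lifting modulo $p^{2}$ usually makes objects of dimension and rank smaller than $p$ behave as in characteristic zero.
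Our main theorem shows that this principle fails for Question \ref{q}.

\begin{theo}\label{main}
Let $p$ be an odd prime, $n\geq 2$ and $N\geq 1$.
There exist a smooth projective variety $X$ of dimension $n$ over $k$ which lifts modulo $p^{2}$, a vector bundle $E$ of rank two on $X$, and Higgs fields $\varphi_{\theta}$ on $E$ depending linearly on an element $\theta$ of an $N$-dimensional vector space $V$, with the following properties.
The Higgs bundle $(E,\varphi_{\theta})$ is stable and has an irreducible spectral cover if $\theta\neq 0$.
For all $\theta$ outside a finite subset of $V$ and all $m\geq 0$, its twist $(E',\varphi'_{\theta})$ on $X'$ satisfies:

{\rm (1)} $\cD^{(m)}_{X}$ does not split at the generic point of the spectral cover of $(E',\varphi'_{\theta})$.

{\rm (2)} For any $r\geq 2$, no $\cD^{(m)}_{X}$-module on a non-empty open subset of $X$ is isospectral to $(E',\varphi'_{\theta})\oplus(\cO_{X'},0)^{\oplus (r-2)}$.
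\end{theo}

Thus Question \ref{q} has a positive answer exactly when $n=1$ or $r=1$.
The obstruction lives at the generic point of $X$, so it is not removed by raising the level or by allowing poles, logarithmic or not.
We deduce Theorem \ref{main} from the following statement on differential forms.

\begin{theo}\label{forms}
Let $p$ be an odd prime and $N\geq 1$.
There exist a double cover $\pi:Z\to X$ of smooth projective surfaces over $k$ and an $N$-dimensional space of anti-invariant forms
\begin{equation*}
V\subset H^{0}(Z,\pi^{*}\Omega^{1}_{X})\subset H^{0}(Z,\Omega^{1}_{Z})
\end{equation*}
such that $X$ lifts modulo $p^{2}$ and no non-zero element of $V$ is closed.
\end{theo}

For $\theta\in V$, the square $\theta^{2}$ is a regular symmetric differential of rank one on $X$, and $\pm\theta$ is a regular two-valued one-form on $X$.
In characteristic zero such forms are always closed (see \cite{BO}).

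Let us explain the construction.
We start from a Frobenius pull-back $Z_{0}$ of an elliptic surface, a classical source of pathologies (cf.\ \cite{Sz}).
It is a double cover of a rational surface $X_{0}$ and carries non-closed anti-invariant forms $\theta$.
These are not sections of the pull-back of $\Omega^{1}_{X_{0}}$, because they have a residue along the branch curve $B$.
We cancel the residue by subtracting $dh$ for a rational function $h$.
We then remove the poles of $dh$ by an Artin-Schreier cover $X\to X_{0}$, following an idea of Mumford \cite{Mu}.
The main point is that $X$ can be made to lift.
For this it is enough to lift $h$ outside $B$, and the obstruction is the product of the residue of $\theta$ with the obstruction to lifting $B$.
We show that this product vanishes for a suitable lifting of $X_{0}$, provided that $\theta$ lies in the image of the Cartier operator.

The branch curve is the only cause of the failure.
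If a tame spectral cover is \'etale outside a normal crossing divisor which lifts together with $X$, then the Azumaya algebra splits at its generic point (Proposition \ref{log}).

We note three limits of our results.
We do not treat $p=2$.
We do not know whether our surfaces lift modulo $p^{3}$.
Finally, our Higgs bundles have positive discriminant.
The Cartier transform imposes no condition on Chern classes, but we prove nothing about Question \ref{q} restricted to semistable Higgs bundles with vanishing Chern classes.

\subsection{Overview}
Section \ref{s2} collects the known results which we use.
In Section \ref{s3}, we relate the splitting of the Azumaya algebra to the closedness of one-forms.
In Section \ref{s4}, we construct the surface $Z_{0}$, its forms and a lifting of $X_{0}$.
In Section \ref{s5}, we construct the Artin-Schreier cover and prove Theorem \ref{forms}.
Section \ref{s6} contains the proof of Theorem \ref{main} and the positive result in the logarithmic setting.

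\subsection{Conventions}
The field $k$ is algebraically closed of odd characteristic $p$, and $W_{2}$ denotes $W_{2}(k)$.
Varieties are integral.
A lifting modulo $p^{2}$, or simply a lifting, of a $k$-scheme $X$ is a flat $W_{2}$-scheme $\tilde{X}$ with reduction $X$.
We identify the underlying spaces of $X$ and $\tilde{X}$.
For a function $g$ on $X$, we write $pg$ for the product of $p$ with any local lift of $g$.
We denote by $\cT_{X}$ the tangent sheaf and by $K_{X}$ the canonical sheaf.

\section{Review}\label{s2}
We recall here some facts on differential operators, on the Cartier operator and on double covers.

\subsection{Azumaya algebra property and Frobenius descent}
Let $X$ be a smooth variety of dimension $n$ and $X^{(m)}$ its $m$-th Frobenius twist, so that $X'=X^{(m+1)}$.
For the definition of $\cD^{(m)}_{X}$, see \cite{B1}.

\begin{theo}\label{azumaya}
{\rm (1)} The $p^{m+1}$-curvature map identifies $S^{\cdot}\cT_{X'}$ with the center of $F_{*}\cD^{(m)}_{X}$, and $F_{*}\cD^{(m)}_{X}$ is an Azumaya algebra of degree $p^{n(m+1)}$ over it.

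{\rm (2)} The pull-back by $X\to X^{(m)}$ is an $S^{\cdot}\cT_{X'}$-linear equivalence from the category of $\cD^{(0)}_{X^{(m)}}$-modules to that of $\cD^{(m)}_{X}$-modules.
\end{theo}
\begin{proof}
For (1), see \cite[Section 3]{GLQ}.
The equivalence in (2) is \cite[Th\'eor\`eme 2.3.6]{B2}.
It is linear over the center because, in local coordinates, $\partial_{i}^{\langle p^{m+1}\rangle}(1\otimes e)=1\otimes\partial_{i}^{p}e$ (see \cite[2.2]{B2}).
\end{proof}

\subsection{The Cartier operator}
Let $Z$ be a smooth variety.
We denote by $C:\Omega^{1}_{Z,{\rm cl}}\to\Omega^{1}_{Z}$ the absolute Cartier operator on closed one-forms.
It is additive, it kills exact forms, and it satisfies $C(f^{p}\eta)=fC(\eta)$ and $C(f^{p-1}df)=df$.
On the \'etale site there is an exact sequence (see \cite[(4.1.1)]{OV})
\begin{equation}\label{milne}
0\longrightarrow\cO_{Z}^{*}/\cO_{Z}^{*p}\xrightarrow{d\log}\Omega^{1}_{Z,{\rm cl}}\xrightarrow{1-C}\Omega^{1}_{Z}\longrightarrow 0.
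\end{equation}
Let $o(Z)\in H^{2}(Z,\cT_{Z})$ be the obstruction to lifting $Z$.

\begin{theo}\label{DI}
If $\theta\in H^{0}(Z,\Omega^{1}_{Z})$ is the image under $C$ of a global closed form, then the contraction $\langle o(Z),\theta\rangle\in H^{2}(Z,\cO_{Z})$ is zero.
\end{theo}
\begin{proof}
Let $F_{Z}$ be the absolute Frobenius.
By \cite[Proposition 3.3, Th\'eor\`eme 3.5]{DI}, $o(Z)$ is up to sign the class in ${\rm Ext}^{2}(\Omega^{1}_{Z},\cO_{Z})$ of
\begin{equation*}
0\longrightarrow\cO_{Z}\longrightarrow F_{Z*}\cO_{Z}\xrightarrow{\ d\ }F_{Z*}\Omega^{1}_{Z,{\rm cl}}\xrightarrow{\ C\ }\Omega^{1}_{Z}\longrightarrow 0.
\end{equation*}
The first connecting homomorphism of this sequence already kills $\theta$.
\end{proof}

\subsection{Double covers}\label{double}
Let $\pi:Z\to X$ be a double cover of smooth varieties, branched along a smooth divisor $B\subset X$.
We call a function or a form on $Z$ \emph{odd} if it is anti-invariant under the covering involution.
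The odd functions form a line bundle $M^{-1}$ on $X$.
If $y$ is a local generator of $M^{-1}$, then $s=y^{2}$ is a local equation of $B$.
Hence $M^{2}=\cO_{X}(B)$, and $M=M^{-1}(B)$ is the sheaf of odd rational functions generated by $y^{-1}$.

Since $dy=\frac{1}{2}y\,ds/s$, the odd part of $\pi_{*}\Omega^{1}_{Z}$ is $\Omega^{1}_{X}(\log B)\otimes M^{-1}$.
So an odd form $\theta$ which is regular above a neighborhood of $B$ has a residue
\begin{equation*}
\Res\theta\in H^{0}(B,M^{-1}|_{B}).
\end{equation*}
The odd part of $\pi_{*}\pi^{*}\Omega^{1}_{X}$ is $\Omega^{1}_{X}\otimes M^{-1}$.
Therefore an odd global form is a section of $\pi^{*}\Omega^{1}_{X}$ if and only if its residue is zero.
For a section $h$ of $M^{-1}$ near $B$, we have
\begin{equation}\label{resdh}
\Res dh=\tfrac{1}{2}\,h|_{B}.
\end{equation}

\section{A splitting criterion}\label{s3}
The aim of this section is to show that non-closed forms obstruct the splitting of the Azumaya algebra.

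Let $X$ be a smooth variety of dimension $n$ with function field $K$, and let $t_{1},\ldots,t_{n}$ be a separating transcendence basis of $K$.
Let $L/K$ be a separable extension of degree $d$ and $\theta=\sum\theta_{i}dt_{i}\in\Omega^{1}_{L}$ a form such that $L=K(\theta_{1},\ldots,\theta_{n})$.
Then $\theta$ defines a point of $T^{*}X$ with residue field $L$.
Let $z\in T^{*}X'$ be its twist and $D_{z}$ the fiber of $\cD^{(m)}_{X}$ at $z$.
This is a central simple algebra over $k(z)$.
The first part of the next lemma is a generic version of \cite[Proposition 4.2]{OV}.

\begin{lemm}\label{crit}
{\rm (1)} $D_{z}$ is split if and only if $\theta=\eta-C\eta$ for some closed form $\eta\in\Omega^{1}_{L}$.

{\rm (2)} Assume that $D_{z}$ is not split.
Let $\cE$ be a $\cD^{(m)}_{X}$-module on a non-empty open subset of $X$, locally free of finite rank over $\cO_{X}$.
Then the multiplicity of $F^{*}\theta'$ as an eigenvalue of the $p^{m+1}$-curvature of $\cE$ is divisible by $p$.
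\end{lemm}
\begin{proof}
(1) By Theorem \ref{azumaya} (2), $D_{z}$ is Morita equivalent over $k(z)$ to the fiber of $\cD^{(0)}_{X^{(m)}}$ at $z$.
The condition on $\theta$ is invariant under Frobenius twist, so we may assume $m=0$.
Put $\partial_{i}=\partial/\partial t_{i}$.
We have $k(z)=L^{p}$ and $K\otimes_{K^{p}}L^{p}=L$, hence
\begin{equation*}
D_{z}=L[\partial_{1},\ldots,\partial_{n}]/(\partial_{i}^{p}-\theta_{i}^{p})_{1\leq i\leq n}.
\end{equation*}
The degree of this algebra is $p^{n}=[L:L^{p}]$.
So it is split if and only if it has a module of dimension one over $L$.
Such a module is a connection $d+\eta$ with $\eta=\sum\eta_{i}dt_{i}$ closed and $(\partial_{i}+\eta_{i})^{p}=\theta_{i}^{p}$ as operators on $L$.
Now use the formula $(\partial_{i}+\eta_{i})^{p}=\eta_{i}^{p}+\partial_{i}^{p-1}(\eta_{i})=\langle\eta-C\eta,\partial_{i}\rangle^{p}$.

(2) The index $\iota$ of $D_{z}$ is a power of $p$ different from $1$.
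The generic stalk of $\cE$ is finite dimensional over $K'=k(X')$, so it decomposes into primary parts under the center.
The eigenvalue $F^{*}\theta'$ occurs only in the part $\cE_{z}$ belonging to $z$.
This part has a finite filtration whose quotients are simple $D_{z}$-modules.
Each of them has dimension $p^{n(m+1)}\iota$ over $k(z)$, hence dimension $d\iota$ over $K$.
The eigenvalues on $\cE_{z}$ are the $d$ conjugates of $F^{*}\theta'$ over $K$, and they have the same multiplicity.
This multiplicity is therefore a multiple of $\iota$.
\end{proof}

The following proposition refines \cite[Proposition 3]{Z}, where it is shown that the equation $\theta=\eta-C\eta$ is unsolvable for some global form $\theta$.
We need to find such a form inside a given subspace.

\begin{pro}\label{finite}
Let $Z$ be a smooth projective variety and $V\subset H^{0}(Z,\Omega^{1}_{Z})$ a linear subspace which contains no non-zero closed form.
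Then only finitely many $\theta\in V$ can be written as $\eta-C\eta$ with a closed rational form $\eta$.
\end{pro}
\begin{proof}
Let $G\subset H^{0}(Z,\Omega^{1}_{Z})$ be the subgroup of all forms which can be written in this way, and put $G_{0}=(1-C)H^{0}(Z,\Omega^{1}_{Z,{\rm cl}})$.
It suffices to show that $G/G_{0}$ and $V\cap G_{0}$ are finite.

By (\ref{milne}), $G/G_{0}$ embeds into the group of classes in $H^{1}_{\text{\rm \'et}}(Z,\cO_{Z}^{*}/\cO_{Z}^{*p})$ which vanish at the generic point.
We have an exact sequence
\begin{equation*}
0\longrightarrow\Pic(Z)/p\longrightarrow H^{1}_{\text{\rm \'et}}(Z,\cO_{Z}^{*}/\cO_{Z}^{*p})\longrightarrow\Br(Z),
\end{equation*}
and $\Br(Z)$ injects into $\Br(k(Z))$.
So $G/G_{0}$ embeds into $\Pic(Z)/p$.
This group is finite, since $\Pic^{0}(Z)$ is divisible and the N\'eron-Severi group is finitely generated.

Let $G_{1}$ be the group of global closed forms $\eta$ with $\eta-C\eta\in V$.
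It is defined by the equations $\lambda(\eta)^{p}=\lambda(C\eta)^{p}$, where $\lambda$ runs through the linear forms vanishing on $V$.
The right hand sides are linear in $\eta$, so $G_{1}$ is a closed subgroup of a vector group.
Suppose that it is infinite.
Then it contains a copy of ${\mathbb G}_{a}$.
In other words, there are global closed forms $\eta_{0},\ldots,\eta_{e}$ with $\eta_{e}\neq 0$ such that $\sum_{i}\tau^{p^{i}}\eta_{i}\in G_{1}$ for all $\tau\in k$.
This means that
\begin{equation*}
\sum_{i=0}^{e}\tau^{p^{i}}\eta_{i}-\sum_{i=0}^{e}\tau^{p^{i-1}}C\eta_{i}\in V\qquad\text{for all }\tau\in k.
\end{equation*}
The left hand side is a polynomial in $\tau^{1/p}$ with leading coefficient $\eta_{e}$.
Hence $\eta_{e}\in V$, which contradicts our assumption.
So $G_{1}$ is finite, and so is $V\cap G_{0}=(1-C)G_{1}$.
\end{proof}

\section{An elliptic surface}\label{s4}
In this section, we construct a double cover $Z_{0}\to X_{0}$ of a rational surface with many non-closed forms, and we choose a lifting of $X_{0}$ adapted to them.
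We fix $N\geq 1$ and a power $q$ of $p$ with
\begin{equation}\label{qlarge}
q/p\geq 6+p(N-1).
\end{equation}

\subsection{Construction}
Choose polynomials $\ell_{1},\ldots,\ell_{4}\in k[t]$ of degree at most one such that the six differences $\ell_{j}-\ell_{i}$ $(i<j)$ have degree one and have distinct roots $t_{ij}$.
Let $\Sigma\to\bP^{1}$ be the Hirzebruch surface which compactifies the total space of $\cO(q)$, with fiber coordinate $x$ over the affine $t$-line.
Let $\Gamma_{i}\subset\Sigma$ be the section $x=\ell_{i}^{q}$.
These four sections are linearly equivalent, and $\Gamma_{i}^{2}=q$.

The sections $\Gamma_{i}$ and $\Gamma_{j}$ meet only over $t_{ij}$, at a point which lies on no third section.
In the local coordinates
\begin{equation}\label{coord}
u=x-\ell_{i}^{q},\qquad\tau=\ell_{j}-\ell_{i}
\end{equation}
at this point, their equations are $u=0$ and $u=\tau^{q}$.
So they are separated by $q$ successive blow-ups of points.
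Let $X_{0}$ be the surface obtained by doing this for all six pairs, and $g:X_{0}\to\bP^{1}$ the projection.
The strict transforms $B_{i}$ of $\Gamma_{i}$ are disjoint sections of $g$.
Put $B=B_{1}+\cdots+B_{4}$.

At each of the $6q$ centers, the strict transform of $\sum\Gamma_{i}$ has multiplicity two.
Hence $\cO(B)=M^{2}$, where $M$ is the class of the pull-back of $2\Gamma_{1}$ minus the sum of the total transforms of the exceptional curves.
The canonical class of $\Sigma$ is $-2\Gamma_{1}$ plus $q-2$ fibers.
We obtain
\begin{equation}\label{numer}
B_{i}^{2}=-2q,\qquad M\cdot B_{i}=-q,\qquad K_{X_{0}}\otimes M\cong g^{*}\cO(q-2).
\end{equation}
Let $Z_{0}\to X_{0}$ be the double cover branched along $B$.
It is a smooth projective surface with function field $k(t,x,y)$, where
\begin{equation*}
y^{2}=f:=\prod_{i=1}^{4}(x-\ell_{i}^{q})\in k[t^{p},x].
\end{equation*}

\subsection{Non-closed forms}
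Put $\Delta=\prod_{i<j}(t-t_{ij})$.
For $c\in k[t]$, we consider the odd rational form $\theta(c)=c\,dx/y$ on $Z_{0}$.

\begin{lemm}\label{regular}
{\rm (1)} $d\theta(c)=c'(t)\,dt\wedge dx/y$.

{\rm (2)} If $\deg c\leq q$ and $\Delta$ divides $c$, then $\theta(c)$ is regular on $Z_{0}$.
\end{lemm}
\begin{proof}
Since $f\in k[t^{p},x]$, we have $2y\,dy=f_{x}\,dx$, where $f_{x}=\partial f/\partial x$.
So $dx/y$ is closed, which gives (1).

We prove (2).
Over a finite value of $t$ different from the $t_{ij}$, the polynomial $f$ has simple roots, so $dx/y=2\,dy/f_{x}$ is regular where $x$ is finite.
Where $x=\infty$, the function $y/x^{2}$ is a unit and $dx/y=-d(1/x)/(y/x^{2})$ is regular.
Near $t=\infty$, put $x_{\infty}=x/t^{q}$ and $y_{\infty}=y/t^{2q}$.
Then $y_{\infty}^{2}=\prod(x_{\infty}-(\ell_{i}/t)^{q})$, the four roots are distinct at $t=\infty$, and $\theta(c)=ct^{-q}\,dx_{\infty}/y_{\infty}$.
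This is regular by the same argument, because $\deg c\leq q$.

As $Z_{0}$ is smooth, it remains to check the regularity above the generic points of the components of $g^{-1}(t_{ij})$.
On the strict transform of the fiber of $\Sigma$, the function $y$ is generically a unit.
Consider the $e$-th exceptional curve $(1\leq e\leq q)$, and write $u=\tau^{e}u_{e}$ and $y=\tau^{e}y_{e}$ in the coordinates (\ref{coord}).
At its generic point, $\tau$ is a uniformizer, and $u_{e}$ and $u_{e}-\tau^{q-e}$ are units.
Since $y_{e}^{2}$ is a unit multiple of $u_{e}(u_{e}-\tau^{q-e})$, $y_{e}$ is also a unit.
We have $dx=du$, hence
\begin{equation*}
\frac{dx}{y}=\frac{1}{y_{e}}\left(du_{e}+e\,u_{e}\frac{d\tau}{\tau}\right).
\end{equation*}
The pole is at most simple, and it is cancelled by $c$.
\end{proof}

\begin{pro}\label{V0}
There is an $N$-dimensional space $V_{0}$ of odd global one-forms on $Z_{0}$ such that every element of $V_{0}$ is the image under $C$ of a global closed form, and no non-zero element of $V_{0}$ is closed.
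\end{pro}
\begin{proof}
The polynomial $f^{(p-1)/2}$ has degree $2p-2$ in $x$ and coefficients in $k[t^{p}]$.
Write its coefficient of $x^{p-1}$ as $A^{p}$ with $A\in k[t]$.
This coefficient is homogeneous of degree $p-1$ in the $\ell_{i}^{q}$, so $\deg A\leq q-q/p$.
For $\sigma\in k[t]$, the form $\theta(\sigma^{p})$ is closed, and
\begin{equation*}
C\theta(\sigma^{p})=C\left((\sigma/y)^{p}f^{(p-1)/2}dx\right)=\theta(\sigma A).
\end{equation*}

We claim that $A(t_{12})\neq 0$.
The function $A^{p}=-\partial_{x}^{p-1}f^{(p-1)/2}$ does not change under a translation of $x$.
At $t=t_{12}$, we may thus assume $f=x^{2}(x-\alpha)(x-\beta)$ with $\alpha\beta\neq 0$.
Then $A(t_{12})^{p}=(\alpha\beta)^{(p-1)/2}$, as claimed.
So $\Delta A$ has a simple root, and $(\Delta A)'\neq 0$.

Let $V_{0}$ be the space of the forms $\theta(\sigma A)$ with $\sigma=\Delta\cdot R(t^{p})$, where $R$ is a polynomial of degree less than $N$.
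By (\ref{qlarge}), we have $\deg\sigma\leq q/p$.
So $\theta(\sigma^{p})$ and $\theta(\sigma A)$ are regular by Lemma \ref{regular} (2).
If $R\neq 0$, then $(\sigma A)'=(\Delta A)'R(t^{p})\neq 0$, so $\theta(\sigma A)$ is not closed.
\end{proof}

\subsection{A lifting of $X_{0}$}\label{lifting}
Put $B^{\circ}=B_{2}+B_{3}+B_{4}$.

\begin{lemm}\label{three}
The pair $(X_{0},B^{\circ})$ has a lifting.
\end{lemm}
\begin{proof}
The obstruction lies in $H^{2}(X_{0},\cT_{X_{0}}(-\log B^{\circ}))$, which is dual to $H^{0}(X_{0},\Omega^{1}_{X_{0}}(\log B^{\circ})\otimes K_{X_{0}})$.
On a general fiber of $g$, the latter sheaf is an extension of $\cO(-1)$ by $\cO(-2)$.
So it has no non-zero section.
\end{proof}

From now on, we fix a lifting $\tilde{X}_{0}$ of $X_{0}$ in which $B^{\circ}$ lifts.
Let $o\in H^{1}(B,\cO_{B}(B))$ be the obstruction to lifting $B$ in $\tilde{X}_{0}$.
We will use its description by a cocycle.
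Take an affine open covering $\{U_{\alpha}\}$ of $X_{0}$ with generators $y_{\alpha}$ of $M^{-1}$, and write $y_{\alpha}=v_{\alpha\beta}y_{\beta}$ and $s_{\alpha}=y_{\alpha}^{2}$.
Choose lifts $\tilde{s}_{\alpha}$ and $\tilde{v}_{\alpha\beta}$ to $\tilde{X}_{0}$, and define $g_{\alpha\beta}$ by
\begin{equation}\label{cocycle}
\tilde{s}_{\alpha}=\tilde{v}_{\alpha\beta}^{2}\tilde{s}_{\beta}+pg_{\alpha\beta}.
\end{equation}
Then $o$ is represented by the sections $g_{\alpha\beta}/s_{\alpha}$ of $\cO_{X_{0}}(B)/\cO_{X_{0}}$.
Its components on $B_{2}$, $B_{3}$ and $B_{4}$ are zero.
The class $o$ itself is not zero, since otherwise $Z_{0}$ would lift.
The following proposition is the key to the construction.

\begin{pro}\label{key}
For every $\theta\in V_{0}$, we have $o\cdot\Res\theta=0$ in $H^{1}(B,M|_{B})$.
\end{pro}
\begin{proof}
The contraction with $\theta$ gives a morphism of exact sequences
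\begin{equation*}
\begin{CD}
0@>>>\cT_{X_{0}}(-\log B)@>>>\cT_{X_{0}}@>>>\cO_{B}(B)@>>>0\\
@. @VV{\theta}V @VV{\theta}V @VV{\Res\theta}V @.\\
0@>>>M^{-1}@>>>M@>>>M|_{B}@>>>0.
\end{CD}
\end{equation*}
We write $\delta$ for the connecting homomorphisms of both rows.

The sheaf $\cT_{X_{0}}(-\log B)$ is the invariant part of the direct image of $\cT_{Z_{0}}$, and $\delta(o)$ maps to $\pm o(Z_{0})$.
Indeed, the equations $\tilde{y}_{\alpha}^{2}=\tilde{s}_{\alpha}$ define local liftings of $Z_{0}$.
Choose vector fields $\xi_{\alpha\beta}$ with $\xi_{\alpha\beta}(s_{\alpha})\equiv g_{\alpha\beta}$ modulo $s_{\alpha}$.
The automorphism $1-p\xi_{\alpha\beta}$ sends $\tilde{s}_{\alpha}$ to the product of $\tilde{s}_{\beta}$ and the square of a lift of $v_{\alpha\beta}$.
So it extends to an isomorphism between the two local liftings of $Z_{0}$.
The failure of these isomorphisms to satisfy the cocycle condition is, up to sign, the coboundary of $\{\xi_{\alpha\beta}\}$, which represents $\delta(o)$.

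By Proposition \ref{V0} and Theorem \ref{DI}, it follows that
\begin{equation*}
\delta(o\cdot\Res\theta)=\pm\langle o(Z_{0}),\theta\rangle=0\quad\text{in }H^{2}(X_{0},M^{-1})\subset H^{2}(Z_{0},\cO_{Z_{0}}).
\end{equation*}
The class $o\cdot\Res\theta$ lies in the summand $H^{1}(B_{1},M|_{B_{1}})$, so it is enough to show that $\delta$ is injective on this summand.
The Serre dual of this map is the restriction
\begin{equation*}
H^{0}(X_{0},K_{X_{0}}\otimes M)\longrightarrow H^{0}(B_{1},(K_{X_{0}}\otimes M)|_{B_{1}}).
\end{equation*}
It is bijective, because $K_{X_{0}}\otimes M\cong g^{*}\cO(q-2)$ and $B_{1}$ is a section of $g$.
\end{proof}

\begin{rem}
The polynomial $A^{p}$ is the Hasse invariant of the genus one fibration $Z_{0}\to\bP^{1}$.
Proposition \ref{key} should be compared with the existence of liftings of Frobenius with poles at the supersingular points in Mochizuki's theory \cite{Mo}.
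\end{rem}

\section{Artin-Schreier covers}\label{s5}
We now cancel the residues of the forms in $V_{0}$ on a liftable cover of $X_{0}$.
We keep the notation of Section \ref{s4} and fix a basis $\theta_{1},\ldots,\theta_{N}$ of $V_{0}$.
Put $U=X_{0}\setminus B$, and let $\tilde{U}\subset\tilde{X}_{0}$ be the corresponding open subscheme.

\subsection{Odd functions with prescribed residues}

\begin{lemm}\label{sections}
There exist a line bundle $H$ on $X_{0}$ and sections $b_{j}\in H^{0}(X_{0},H)$ and $a_{j}\in H^{0}(X_{0},M^{-1}\otimes H)$ $(1\leq j\leq N)$ with the following properties.

{\rm (1)} $H^{1}(X_{0},H)=H^{1}(X_{0},M^{-1}\otimes H)=0$.

{\rm (2)} The zero scheme $P_{j}$ of $b_{j}$ is a non-empty smooth curve disjoint from $B$, and $\sum P_{j}$ is a simple normal crossing divisor.

{\rm (3)} $a_{j}|_{B}=2b_{j}\Res\theta_{j}$.

{\rm (4)} The zeros of $a_{j}|_{P_{j}}$ are simple and lie on no $P_{l}$ with $l\neq j$.
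\end{lemm}
\begin{proof}
The $B_{i}$ are disjoint smooth rational curves of negative self-intersection.
By \cite[Theorem 2.3]{A}, there is a morphism $\kappa:X_{0}\to Y$ to a normal projective surface which contracts them to points and maps $U$ isomorphically onto the complement of these points.
For $e,i\geq 0$, the line bundle $M^{-e}(-iB)$ has non-negative degree on each component of $B$ by (\ref{numer}).
So $R^{1}\kappa_{*}M^{-e}=0$ by the theorem on formal functions.

Let $\cO_{Y}(1)$ be very ample, and put $H=\kappa^{*}\cO_{Y}(\nu)$.
For large $\nu$, we have $H^{1}(X_{0},M^{-e}\otimes H)=0$ for $e=0,1,3$, and $(\kappa_{*}M^{-3})(\nu-1)$ is globally generated.
In particular (1) holds.
By Bertini's theorem, (2) holds for the pull-backs $b_{j}$ of general sections of $\cO_{Y}(\nu)$.

Since $M^{-1}(-B)=M^{-3}$ and $H^{1}(X_{0},M^{-3}\otimes H)=0$, the sections $a_{j}$ satisfying (3) form a non-empty affine space under $H^{0}(X_{0},M^{-3}\otimes H)$.
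By the choice of $\nu$, the global sections of $M^{-3}\otimes H$ generate the $1$-jets at every point of $U$.
So vanishing to order two on $P_{j}$ at a given point is a condition of codimension two on $a_{j}$, and vanishing at a given point is a condition of codimension one.
Hence a general $a_{j}$ satisfies (4).
\end{proof}

The cover $Z_{0}\to X_{0}$ is \'etale over $U$.
So its restriction lifts uniquely to an \'etale double cover $\tilde{Z}_{U}\to\tilde{U}$.
Let $\cL_{U}$ be the sheaf of odd functions on $\tilde{Z}_{U}$.
It is a line bundle on $\tilde{U}$ which lifts $M^{-1}|_{U}$.
As $X_{0}$ is rational, $H^{2}(X_{0},\cO_{X_{0}})=0$, and $H$ lifts to a line bundle $\tilde{H}$ on $\tilde{X}_{0}$.

\begin{pro}\label{liftab}
The section $b_{j}$ lifts to a section $\tilde{b}_{j}$ of $\tilde{H}$, and $a_{j}|_{U}$ lifts to a section $\tilde{a}_{j}$ of $\cL_{U}\otimes\tilde{H}$ on $\tilde{U}$.
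\end{pro}
\begin{proof}
The first assertion follows from $H^{1}(X_{0},H)=0$.
For the second, we extend $\cL_{U}$ to a sheaf on $\tilde{X}_{0}$, using the notation of Subsection \ref{lifting}.
Since $p$ is odd, there is a unique section $\tilde{y}_{\alpha}$ of $\cL_{U}$ over $U_{\alpha}\cap U$ which lifts $y_{\alpha}$ and satisfies $\tilde{y}_{\alpha}^{2}=\tilde{s}_{\alpha}$.
By (\ref{cocycle}), we have
\begin{equation}\label{ytilde}
\tilde{y}_{\alpha}=\tilde{v}_{\alpha\beta}\tilde{y}_{\beta}+p\,\frac{g_{\alpha\beta}}{2y_{\alpha}}.
\end{equation}
Hence the subsheaves $\cO_{\tilde{X}_{0}}\tilde{y}_{\alpha}+p\,\cO_{X_{0}}y_{\alpha}^{-1}$ of the direct image of $\cL_{U}$ glue to an $\cO_{\tilde{X}_{0}}$-module $\cL$.
It restricts to $\cL_{U}$ on $\tilde{U}$ and sits in an exact sequence
\begin{equation*}
0\longrightarrow M\xrightarrow{\ p\ }\cL\longrightarrow M^{-1}\longrightarrow 0.
\end{equation*}
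Tensor this sequence with $\tilde{H}$, and let $\varepsilon\in H^{1}(X_{0},M\otimes H)$ be the image of $a_{j}$ under the connecting homomorphism.
It suffices to show that $\varepsilon=0$.
Since $H^{1}(X_{0},M^{-1}\otimes H)=0$, the restriction
\begin{equation*}
H^{1}(X_{0},M\otimes H)\longrightarrow H^{1}(B,(M\otimes H)|_{B})
\end{equation*}
is injective.
So we only need to compute $\varepsilon|_{B}$.

Write $a_{j}=y_{\alpha}\otimes e_{\alpha}$ with sections $e_{\alpha}$ of $H$ on $U_{\alpha}$, and choose lifts $\tilde{e}_{\alpha}$.
By (\ref{ytilde}), we have
\begin{equation*}
\tilde{y}_{\alpha}\otimes\tilde{e}_{\alpha}-\tilde{y}_{\beta}\otimes\tilde{e}_{\beta}
=\tilde{y}_{\beta}\otimes(\tilde{v}_{\alpha\beta}\tilde{e}_{\alpha}-\tilde{e}_{\beta})+p\,\frac{g_{\alpha\beta}}{2s_{\alpha}}\,a_{j}.
\end{equation*}
The first term on the right is $p$ times a section of $M^{-1}\otimes H$, so it does not contribute to $\varepsilon|_{B}$.
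Therefore
\begin{equation*}
\varepsilon|_{B}=\pm\tfrac{1}{2}\,o\cdot a_{j}|_{B}=\pm b_{j}\,(o\cdot\Res\theta_{j}),
\end{equation*}
which is zero by Proposition \ref{key}.
\end{proof}

Let $X_{1}\to X_{0}$ be the blow-up of the finitely many points where $a_{j}=b_{j}=0$ for some $j$.
These points lie in $U$, so $Z_{1}=Z_{0}\times_{X_{0}}X_{1}$ is a smooth double cover of $X_{1}$.
We keep the letters $B$ and $P_{j}$ for the strict transforms in $X_{1}$, and we put $P=\sum P_{j}$.
By Lemma \ref{sections} (4), the odd rational function $h_{j}=a_{j}/b_{j}$ defines a morphism
\begin{equation*}
h_{j}:Z_{1}\longrightarrow\bP^{1},
\end{equation*}
whose scheme-theoretic fiber over $\infty$ is the inverse image of $P_{j}$.
By (\ref{resdh}) and Lemma \ref{sections} (3), we have
\begin{equation}\label{match}
\Res dh_{j}=\Res\theta_{j}.
\end{equation}

At each center of the blow-up, local equations for $\tilde{a}_{j}$ and $\tilde{b}_{j}$ form \'etale coordinates of $\tilde{U}$ over $W_{2}$.
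So the blow-up $\tilde{X}_{1}$ of $\tilde{X}_{0}$ along the subschemes $\tilde{a}_{j}=\tilde{b}_{j}=0$ is a lifting of $X_{1}$.
Let $\tilde{Z}_{1}^{\circ}\to\tilde{X}_{1}\setminus B$ be the pull-back of $\tilde{Z}_{U}\to\tilde{U}$.
Then $\tilde{a}_{j}/\tilde{b}_{j}$ defines a morphism
\begin{equation}\label{htilde}
\tilde{h}_{j}:\tilde{Z}_{1}^{\circ}\longrightarrow\bP^{1}_{W_{2}}
\end{equation}
which lifts $h_{j}$ and changes sign under the involution.

\subsection{The cover}
Let $Q$ be the smooth projective curve over $k$ with affine equation
\begin{equation*}
w^{p}-w=h^{2}.
\end{equation*}
The function $h:Q\to\bP^{1}$ is a Galois cover with group ${\mathbb Z}/p{\mathbb Z}$.
It is \'etale over the affine line and totally ramified over $\infty$.
The involution $(w,h)\mapsto(w,-h)$ acts on $Q$.
Since $w^{p}-w$ is separable of degree at least three, the form $dh=-dw/2h$ is regular on $Q$.

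The same equation defines a smooth projective curve $\tilde{Q}$ over $W_{2}$ with an involution.
Its chart at infinity is $v^{2}=u(1-u^{p-1})$, where $u=1/w$ and $v=hu^{(p+1)/2}$.
There $1/h$ is a unit multiple of $v^{p}$.
So $h$ lifts to a finite flat morphism $\tilde{Q}\to\bP^{1}_{W_{2}}$.

Using $(h_{1},\ldots,h_{N})$, we put
\begin{equation*}
Z=Z_{1}\times_{(\bP^{1})^{N}}Q^{N}.
\end{equation*}
The involutions of $Z_{1}$ and of the $N$ copies of $Q$ define an involution of $Z$.
Let $\pi:Z\to X$ be the quotient.

\begin{lemm}\label{smooth}
$Z$ and $X$ are smooth projective surfaces.
The morphism $X\to X_{1}$ is finite of degree $p^{N}$ and \'etale outside $P$, and $Z=X\times_{X_{1}}Z_{1}$.
\end{lemm}
\begin{proof}
Take a point of $Z_{1}$, and let $J$ be the set of indices $j$ such that $h_{j}=\infty$ at this point.
The inverse image of $P$ in $Z_{1}$ has simple normal crossings, so $(h_{j})_{j\in J}:Z_{1}\to(\bP^{1})^{J}$ is smooth near the point.
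Above a neighborhood of it, $Z$ is \'etale over $Z_{1}\times_{(\bP^{1})^{J}}Q^{J}$, which is smooth over $Q^{J}$.
Hence $Z$ is smooth.

The morphism $Z\to Z_{1}$ is finite flat and generically a torsor under $({\mathbb Z}/p{\mathbb Z})^{N}$.
So this group permutes the connected components of $Z$ transitively.
Its $j$-th factor fixes the points above $h_{j}^{-1}(\infty)$.
Thus it stabilizes one component, and hence all of them because the group is abelian.
It follows that $Z$ is connected.

Over $X_{1}\setminus P$, the functions $h_{j}^{2}$ are regular, $X$ is the \'etale cover defined by $w_{j}^{p}-w_{j}=h_{j}^{2}$, and $Z$ is its pull-back to $Z_{1}$.
Over $X_{1}\setminus B$, the involution acts freely on $Z_{1}$ and on $Z$, so $\pi$ is \'etale and is the pull-back of $Z_{1}\to X_{1}$.
These two open sets cover $X_{1}$, and the remaining assertions follow.
\end{proof}

\begin{pro}\label{Xlifts}
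$X$ lifts modulo $p^{2}$.
\end{pro}
\begin{proof}
We lift the cover $X\to X_{1}$ over two open subsets of $\tilde{X}_{1}$.
Over $X_{1}\setminus P$ it is \'etale, so it lifts uniquely to a finite \'etale cover of $\tilde{X}_{1}\setminus P$.
Over $X_{1}\setminus B$, we use the morphisms (\ref{htilde}) to form
\begin{equation*}
\tilde{Z}_{1}^{\circ}\times_{(\bP^{1}_{W_{2}})^{N}}\tilde{Q}^{N}.
\end{equation*}
This scheme is finite flat over $\tilde{Z}_{1}^{\circ}$ and has a compatible involution.
So it descends along the \'etale double cover $\tilde{Z}_{1}^{\circ}\to\tilde{X}_{1}\setminus B$ to a finite flat cover of $\tilde{X}_{1}\setminus B$ which lifts $X$ there.

Over $\tilde{X}_{1}\setminus(B\cup P)$, both covers are flat liftings of the same \'etale cover.
Hence they are \'etale and canonically isomorphic.
Since $B\cap P=\emptyset$, they glue to a finite flat cover of $\tilde{X}_{1}$, which is a lifting of $X$.
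\end{proof}

\begin{proof}[\upshape\bfseries Proof of Theorem \ref{forms}]
By Lemma \ref{smooth} and Proposition \ref{Xlifts}, $\pi:Z\to X$ is a double cover of smooth projective surfaces, branched along the inverse image of $B$, and $X$ lifts.
Consider the odd forms
\begin{equation*}
\vartheta_{j}=\theta_{j}-dh_{j}\qquad(1\leq j\leq N)
\end{equation*}
on $Z$.
They are regular, because $\theta_{j}$ is the pull-back of a regular form on $Z_{0}$ and $dh_{j}$ is the pull-back of a regular form on $Q$.
The morphism $X\to X_{0}$ is \'etale above a neighborhood of $B$, so $\Res\vartheta_{j}=0$ by (\ref{match}).
By Subsection \ref{double}, $\vartheta_{j}$ is a section of $\pi^{*}\Omega^{1}_{X}$.

For $c_{j}\in k$ not all zero, $d(\sum c_{j}\vartheta_{j})$ is the pull-back of $d(\sum c_{j}\theta_{j})$.
The latter form is not zero by Proposition \ref{V0}, and $Z\to Z_{0}$ is generically \'etale.
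So the $\vartheta_{j}$ span an $N$-dimensional space $V$ without non-zero closed forms.
\end{proof}

\section{Higgs bundles and $\cD$-modules}\label{s6}
We first deduce the main theorem, and then show that a lifting of the log structure along the branch locus removes the obstruction.

\begin{proof}[\upshape\bfseries Proof of Theorem \ref{main}]
Take $\pi:Z\to X$ and $V$ as in Theorem \ref{forms}, and replace $X$ and $Z$ by their products with $\bP^{n-2}$.
Then $X$ still lifts, and $V$ still contains no non-zero closed form.
Put $E=\pi_{*}\cO_{Z}$.
For $\theta\in V$, the multiplication by $\theta$ defines
\begin{equation*}
\varphi_{\theta}:E\longrightarrow\pi_{*}\pi^{*}\Omega^{1}_{X}=E\otimes\Omega^{1}_{X}.
\end{equation*}
This is a Higgs field, because $\cO_{Z}$ is commutative, and its eigenvalues are $\pm\theta$.
If $\theta\neq 0$, then the coefficients of the odd form $\theta$ generate $k(Z)$ over $k(X)$.
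So the spectral cover is irreducible and birational to $Z$.
Moreover $(E,\varphi_{\theta})$ has no Higgs subsheaf of rank one, so it is stable for every polarization.

By Proposition \ref{finite}, the equation $\theta=\eta-C\eta$ has a closed rational solution for only finitely many $\theta\in V$.
For all other $\theta$ and all $m$, Lemma \ref{crit} (1) gives assertion (1).
If a module $\cE$ were isospectral to $(E',\varphi'_{\theta})\oplus(\cO_{X'},0)^{\oplus (r-2)}$, then $F^{*}\theta'$ would be an eigenvalue of multiplicity one of its $p^{m+1}$-curvature.
This contradicts Lemma \ref{crit} (2), and assertion (2) follows.
\end{proof}

\begin{rem}
By Lemma \ref{crit} (2), a $\cD^{(m)}_{X}$-module whose $p^{m+1}$-curvature has $F^{*}\theta'$ as an eigenvalue has rank at least $2p$.
For $n=2$, the bundle $E$ is the pull-back of $\cO_{X_{0}}\oplus M^{-1}$.
So its discriminant is $4c_{2}(E)-c_{1}(E)^{2}=2qp^{N}$ by (\ref{numer}).
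\end{rem}

The last result is a consequence of Kato's logarithmic version of the theorem of Deligne-Illusie.

\begin{pro}\label{log}
Let $X$ be a smooth projective variety and $D\subset X$ a simple normal crossing divisor such that $(X,D)$ lifts modulo $p^{2}$.
Let $\pi:Z\to X$ be a finite surjective morphism from a normal variety which is \'etale outside $D$ and tamely ramified along $D$.
Let $\theta\in H^{0}(Z,\pi^{*}\Omega^{1}_{X}(\log D))$ be a form whose coefficients generate $k(Z)$ over $k(X)$.
Then, for every $m$, $\cD^{(m)}_{X}$ splits at the point of $T^{*}X'$ defined by $\theta$.
\end{pro}
\begin{proof}
Give $X$ and $Z$ the log structures defined by $D$ and by its inverse image.
Then $\pi$ is a finite Kummer \'etale cover, and such covers lift along nilpotent thickenings (see \cite{I}).
So $Z$ is proper, log smooth and of Cartier type over $k$, and it has a log smooth lifting.
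Its sheaf of log one-forms is $\omega^{1}_{Z}=\pi^{*}\Omega^{1}_{X}(\log D)$.
By \cite[Theorem 4.12]{K}, the Cartier operator maps closed sections of $\omega^{1}_{Z}$ to $\omega^{1}_{Z}$, and $\tau_{\leq 1}F_{Z*}\omega^{\bullet}_{Z}\cong\cO_{Z}\oplus\omega^{1}_{Z}[-1]$.
Hence the first log de Rham cohomology has dimension $h^{1}(\cO_{Z})+h^{0}(\omega^{1}_{Z})$.
By the Hodge spectral sequence, all global sections of $\omega^{1}_{Z}$ are closed.

Thus $C$ is a $p^{-1}$-linear endomorphism of the finite dimensional space $H^{0}(Z,\omega^{1}_{Z})$.
Since $k$ is algebraically closed, $1-C$ is surjective on this space.
We conclude by Lemma \ref{crit} (1).
\end{proof}

For $Z=X$ and $D=\emptyset$, the form $\eta$ found in this proof is regular.
The connection $d+\eta$ and its Frobenius pull-backs then give the positive answer to Question \ref{q} in rank one.

\end{document}
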